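\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Cohen and Glashow constraint for arbitrary neutrino dispersion laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limits on superluminal neutrinos from the process $\nu\to\nu+e^++e^-$ can be evaded in the laboratory by dispersion laws with fine structure. We show that the cosmological redshift removes this exception. For an isotropic law of any shape, the probability that a neutrino precedes light by more than $T$ without having emitted a pair is at most $[T_0/(T-T_1)]^3$, up to a factor fixed by the source spectrum. The times $T_0$ and $T_1$ are explicit and independent of the law: they are about 4~s and 470~s for 100~TeV neutrinos from redshift 1. The exponent 3 and the scale of $T_0$ are optimal. We also obtain the optimal kinematic limit on the advance and, under two further hypotheses, a limit on delays.
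\end{abstract}

\paragraph{Introduction}

The KM3NeT collaboration has observed a neutrino of about 220~PeV. From its survival over at least 1~Mpc they inferred \cite{km3}
\begin{equation}
v^2-1<4.2\times10^{-22}.
\end{equation}
The limit rests on the observation of Cohen and Glashow \cite{cg} that a superluminal neutrino loses energy through
\begin{equation}
\nu\to\nu+e^++e^- ,
\label{pair}
\end{equation}
and it assumes a constant velocity $v$. Recent work includes the cosmic expansion \cite{ccr} and relates stability to arrival times \cite{busta,lam}, taking $v-1$ to be a power of the momentum. Leading order rates for general dispersion laws are given in \cite{li,ccm}.

Villante and Vissani \cite{vv} asked how much of the argument is independent of the law. They concluded that the velocity then reported by OPERA \cite{opera}, and later withdrawn, implies the process (\ref{pair}) except for very peculiar laws. Such laws exist. Ciuffoli, Evslin, Bi and Zhang \cite{ciu} noted that the velocity could exceed 1 at nearly all momenta and compensate in narrow subluminal troughs. They considered this very difficult to falsify, and excluded it by hypothesis. We know of no published limit on the advance of individual neutrinos that covers these laws.

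Here we derive one. A neutrino from a distant source is redshifted through a whole interval of momenta, so it must cross the troughs as well. Its advance $\Delta$ over light then depends on the same energy differences that drive (\ref{pair}). For a spectrum uniform in the logarithm of the momentum, we prove that
\begin{equation}
{\rm Prob}\,(\mbox{no pair is emitted and }\Delta\ge T)\le\left(\frac{T_0}{T-T_1}\right)^3
\qquad(T>T_1),
\label{intro}
\end{equation}
with $T_1$ and $T_0$ given in eqs.~(\ref{T1}) and (\ref{T0}). In contrast with \cite{vv}, no shape of the law is excluded, no velocity measurement is used as input, and the conclusion concerns the probability of the emission and not only its threshold.

\paragraph{The basic assumptions}

We work in a homogeneous, spatially flat expanding universe, and assume that:
{\em i)} in the comoving frame rotations are a symmetry, reactions conserve energy and momentum, and free momenta scale as the inverse of the scale factor $a$;
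{\em ii)} the neutrino velocity is $v=dE/dp$;
{\em iii)} electrons obey special relativity, with mass $m$, and rates follow from the golden rule with the standard weak vertex.
Apart from the expansion and the vertex, this is the framework of \cite{vv}.

We write the neutrino dispersion law as
\begin{equation}
E(p)=p+\eps(p).
\end{equation}
It is independent of time and, as in \cite{vv}, of flavor. The function $E$ is continuous, piecewise continuously differentiable and nondecreasing. The velocity may be arbitrarily large and may oscillate arbitrarily fast. Antineutrinos may have a different law, to which the results apply separately.

Let the source be at redshift $z$, and put $Y=1+z$ and $y=1/a$. The Hubble rate $H(y)$ is smooth and nondecreasing in $y$, and we define
\begin{equation}
g(y)=\frac{H_0}{H(y)},\qquad g_Y=g(Y),\qquad g_1=\max_{1\le y\le Y}|g'(y)| .
\end{equation}
Numerical values refer to $z=1$ in the $\Lambda$CDM model with $H_0^{-1}=4.58\times10^{17}$~s and $\Omega_m=0.315$, for which $g_Y=0.559$ and $g_1=0.50$. We write $x_+=\max(x,0)$.

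\paragraph{The kinematics of the process}

Let $p$ and $p'<p$ be the initial and final neutrino momenta, and set
\begin{equation}
d=p-p',\qquad \Sigma=p+p',\qquad h=\eps(p)-\eps(p').
\end{equation}
The pair has energy $\omega=d+h$ and momentum $Q$ between $d$ and $\Sigma$. Its squared mass $s=\omega^2-Q^2$ reaches the maximum $U=\omega^2-d^2$ in the collinear configuration. Thus (\ref{pair}) has no phase space, and we call $p$ {\em stable}, if and only if (compare \cite{ccm})
\begin{equation}
h\le c_{2m}(d)\quad\mbox{for all }p'<p,\qquad
c_M(d)\equiv\sqrt{d^2+M^2}-d .
\label{stable}
\end{equation}
The function $c_M$ is positive, decreasing and convex, and it satisfies
\begin{equation}
c_M(d)\le\frac{M^2}{2d},\qquad
\int_0^D c_M(\xi)\,d\xi\le\frac{M^2}{2}\,L(D/M),\qquad
L(\xi)\equiv{\rm arcsinh}\,\xi+\frac12 .
\label{cbounds}
\end{equation}

The exceptional law exhibited in \cite{vv} was designed to satisfy (\ref{stable}) at $p'=0$, which is not sufficient. For $p=17$~GeV and $p'=1$~GeV it has $h\simeq400$~keV, whereas $c_{2m}\simeq33$~eV.

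The troughs of \cite{ciu} do provide an exception. Let $\eps$ vanish outside 1--100~GeV. Inside this range let it be a sawtooth of period 0.2~MeV, which rises from zero with slope $2.48\times10^{-5}$ over $99.9\%$ of each period and then falls back. Since $0\le\eps<5\ {\rm eV}<c_{2m}(100\ {\rm GeV})$, every momentum is stable. Yet $99.9\%$ of a broad beam in this range travels at the OPERA velocity. Hence, as long as the momentum is constant in flight, the exception in \cite{vv} cannot be dropped.

\paragraph{The time of flight}

A neutrino observed with momentum $k$ had momentum $ky$ at the epoch $y$. Its advance is the comoving distance by which it leads a photon emitted with it:
\begin{equation}
\Delta(k)=\int(v-1)\,\frac{dt}{a}=\frac1{H_0}\int_1^Y g(y)\,\eps'(ky)\,dy .
\label{jp}
\end{equation}
For power laws this is the formula of Jacob and Piran \cite{jp}. An integration by parts eliminates the velocity:
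\begin{equation}
kH_0\,\Delta(k)=g_Y\,[\eps(kY)-\eps(k)]+\int_1^Y|g'(y)|\,[\eps(ky)-\eps(k)]\,dy .
\label{parts}
\end{equation}
The weights on the right are nonnegative and sum to 1, and each bracket is of the form bounded in (\ref{stable}). Therefore, {\em if the momenta crossed in flight are stable, then for every dispersion law}
\begin{equation}
\Delta(k)\le T_{\rm kin}\equiv\frac1{kH_0}\left[g_Y\,c_{2m}(kz)+\int_1^Y|g'(y)|\,c_{2m}(ky-k)\,dy\right].
\label{Tkin}
\end{equation}
By (\ref{cbounds}), $T_{\rm kin}\le2m^2[\,g_Y/z+g_1L(kz/2m)\,]/(k^2H_0)$, which is 250~s for $k=100$~TeV.

This limit is optimal. Write $c=c_{2m}$ and take, up to an additive constant,
\begin{equation}
\eps(p)=\begin{cases}c(0)-c(k-p)& p\le k,\\ \min\{N(p-k),\;c(p-k)\}& p\ge k,\end{cases}
\end{equation}
with $N>0$. For $p'<p\le k$ one has $h\le0$. For $k\le p'<p$ one has $h\le c(p-k)\le c(d)$. For $p'<k<p$ convexity gives $h\le c(p-k)+c(k-p')-c(0)\le c(d)$. All momenta are thus stable, and $\Delta(k)\to T_{\rm kin}$ as $N\to\infty$.

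For an arbitrary law, however, a threshold argument is not enough. A neutrino may cross an unstable interval before it has time to radiate, or the accessible final momenta may form a very small set. We need a bound on the rate that is uniform in the law.

\paragraph{The rate of the process}

We use the Fermi interaction, and return to the $Z$ propagator below. The amplitude is $\sqrt2\,G_F\,j^\mu\,\bar e\gamma_\mu(C_V-C_A\gamma_5)e$, with $C_A^2=1/4$ for all three flavors. Here $j^\mu=\xi'^\dagger\bar\sigma^\mu\xi$, and $\xi,\xi'$ are helicity spinors of unit norm, which rotational symmetry fixes independently of $\eps$. Summing over the states of a pair of four-momentum $q=(\omega,{\bf Q})$ gives
\begin{equation}
d\Gamma=\frac{G_F^2}{3\pi}\,\frac{d^3p'}{(2\pi)^3}
\left[R\left(|q\cdot j|^2-s\,j\cdot j^*\right)+R_0\,|q\cdot j|^2\right],
\end{equation}
with the usual spectral functions
\[
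R=C_V^2\,\beta\left(1+\frac{2m^2}{s}\right)+C_A^2\,\beta^3,\qquad
R_0=6\,C_A^2\,\beta\,\frac{m^2}{s},\qquad \beta^2=1-\frac{4m^2}{s}.
\]
Resolving ${\bf j}$ along and across ${\bf Q}$, we have
\[
|q\cdot j|^2-s\,j\cdot j^*=s\,|{\bf j}_\perp|^2+|Qj^0-\omega j_\parallel|^2 .
\]
The spinors satisfy $Qj_\parallel=d\,j^0$, $|j^0|^2=(\Sigma^2-Q^2)/(4pp')$ and $|{\bf j}|^2=2-|j^0|^2$. It follows that $|{\bf j}_\perp|^2=(Q^2-d^2)(Q^2+\Sigma^2)/(4pp'Q^2)$. Using $d^3p'=\pi(p'/p)\,dp'\,ds$, we find for $\gamma(p,p')=d\Gamma/dp'$:
\begin{multline}
\gamma=\frac{G_F^2}{96\pi^3p^2}\int ds\,\Bigg\{R\,s\,(U-s)\left(1+\frac{\Sigma^2}{Q^2}\right)\\
+(\Sigma^2-Q^2)\left[R\left(Q-\frac{\omega d}{Q}\right)^2+R_0h^2\right]\Bigg\},
\label{exact}
\end{multline}
where $\max(4m^2,\omega^2-\Sigma^2)\le s\le U$. No expansion in $\eps$ has been made, and every term is nonnegative.

As a check, for $m=0$ and small $h$ eq.~(\ref{exact}) becomes
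\[
\gamma=\frac{G_F^2(C_V^2+C_A^2)}{36\pi^3}\,\frac{p^3-p'^3}{p^2}\,h^3,
\]
in agreement with \cite{ccrr}. For constant $\delta=v^2-1$ and $C_V=0$ it gives $\Gamma=\frac{17}{420}\,\delta^3G_F^2p^5/(192\pi^3)$, as in \cite{bl}.

Now let $h\le2p'$, so that $\omega\le\Sigma$ and the integral starts at $4m^2$. We keep only its first term, and use $Q\le\omega$ and $4Rs\ge\beta^3s\ge(s-M^2)_+$, where from now on $M^2=6m^2$. The result is
\begin{equation}
\gamma\ge\frac{G_F^2}{2304\pi^3p^2}\,(U-M^2)_+^3\left(1+\frac{\Sigma^2}{\omega^2}\right).
\end{equation}
Define the energy excess
\begin{equation}
x(p,p')=\big(h-c_M(d)\big)_+ ,
\end{equation}
so that $(U-M^2)_+\ge(\omega+d)\,x$. When $x>0$ we have $(\omega+d)^3\ge\frac{27}4\,\omega^2d\ge\frac{27}{4}\,d^3$. Since also $d^2+\Sigma^2\ge2p^2$, we conclude that
\begin{equation}
\gamma(p,p')\ge A\,(p-p')\,x(p,p')^3,\qquad
A=\frac{3G_F^2}{512\pi^3}=2.57\times10^{-14}\ {\rm GeV}^{-4}.
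\label{lower}
\end{equation}

We also need an upper bound. In (\ref{exact}) one has $U\le2h\omega$, hence $s(U-s)/Q^2\le U^2/\omega^2\le4h^2$. Moreover $|Q-\omega d/Q|\le h$, because $d\le Q\le\omega$. The integrand is thus at most a constant times $p^2h^2$, and
\begin{equation}
\gamma(p,p')\le{\rm const}\times G_F^2\,p\,h_+^3\qquad\mbox{if }\omega\le2p .
\label{upper}
\end{equation}

Both bounds hold for each flavor. If $\Gamma(p)$ denotes the smallest of the three widths, the probability of arriving without emission is at most $e^{-\tau(k)}$, with
\begin{equation}
\tau(k)=\int_1^Y\frac{\Gamma(ky)}{H(y)}\,\frac{dy}{y}\;\ge\;\frac{g_Y}{H_0}\int_k^{kY}\Gamma(p)\,\frac{dp}{p}.
\label{tau}
\end{equation}
Flavor oscillations do not affect this statement, and further decay channels can only lower the probability.

\paragraph{The probability of an early arrival}

Consider arrival momenta in a band $k_1\le k\le k_1Y$, and denote by $\langle\,\cdot\,\rangle$ the average over the band with weight $dk/(k\ln Y)$. Our only condition on the size of the law is
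\begin{equation}
|\eps(p)|\le k_1\qquad\mbox{for }k_1\le p\le k_1Y^2 .
\label{size}
\end{equation}
It allows corrections comparable to the energy itself, and it ensures $h\le2p'$ in this range.

The values $\eps(kY)$ and $\eps(k)$ have finite weight in (\ref{parts}), while $\tau(k)$ is insensitive to $\eps$ at isolated points. There is therefore no bound on $\Delta(k)$ in terms of $\tau(k)$ at a single $k$. We show instead that few values of $k$ can have both a large advance and a small optical depth.

We first express the advance through $x$. Let $p_\lambda=k(1+z\lambda)$, with $0<\lambda<1$. Passing through $p_\lambda$ and using (\ref{cbounds}), we have
\[
\eps(kY)-\eps(k)\le x(kY,p_\lambda)+x(p_\lambda,k)+\frac{3m^2}{kz\,\lambda(1-\lambda)} .
\]
We average this over $\lambda$ with the density $\rho=6\lambda(1-\lambda)$ and insert it in the first term of (\ref{parts}). In the second term we use $h\le x+c_M(d)$. This gives
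\begin{equation}
kH_0(\Delta-T_1)_+\le g_Y\!\int_0^1\!\rho\,x(kY,p_\lambda)\,d\lambda+\int_0^1\!(g_Y\rho+zg_1)\,x(p_\lambda,k)\,d\lambda ,
\label{linear}
\end{equation}
where
\begin{equation}
T_1(k)=\frac{3m^2}{k^2H_0}\left[\frac{6g_Y}{z}+g_1\,L(kz/M)\right].
\label{T1}
\end{equation}
Introduce
\[
I_{\rm out}(k)=\int_0^1(1-\lambda)\,x(kY,p_\lambda)^3\,d\lambda,\qquad
I_{\rm in}(k)=\int_0^1\lambda\,x(p_\lambda,k)^3\,d\lambda ,
\]
which measure the transitions out of the initial momentum and into the final one. H\"older's inequality gives $\int w\,x\le(\int\lambda x^3)^{1/3}(\int w^{3/2}\lambda^{-1/2})^{2/3}$, and likewise with $1-\lambda$ in place of $\lambda$. The last integral is 2 for $w=1$ and $4\cdot6^{3/2}/35<2$ for $w=\rho$. Hence
\begin{equation}
kH_0(\Delta-T_1)_+\le2^{2/3}\left[g_Y\,I_{\rm out}^{1/3}+(g_Y+zg_1)\,I_{\rm in}^{1/3}\right].
\label{holder}
\end{equation}

Next, fix $u>0$ and consider the momenta in the band with $\tau(k)\le u$. By (\ref{upper}) the width is bounded, so $\tau$ is continuous and this set is closed. If it is not empty, let $k_-$ and $k_+$ be its extremes, and put $J=[k_-,k_+]$. Since $k_+\le k_-Y$, the two intervals $[k_\pm,k_\pm Y]$ cover $[k_-,k_+Y]$. Applying (\ref{tau}) to both, we get
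\begin{equation}
W\equiv\int_{k_-}^{k_+Y}\Gamma(p)\,\frac{dp}{p}\le\frac{2uH_0}{g_Y}.
\label{W}
\end{equation}
This one integral controls both $I_{\rm out}$ and $I_{\rm in}$. Keeping only the initial momenta $p=kY$ with $k\in J$, and using (\ref{lower}), we find
\begin{equation}
W\ge\int_J\frac{dk}{k}\int_k^{kY}\gamma(kY,p')\,dp'\ge Az^2\int_J I_{\rm out}\,k\,dk .
\label{out}
\end{equation}
Keeping instead only the final momenta $p'=k\in J$, and exchanging the order of integration, we find
\begin{equation}
W\ge\int_J dk\int_k^{kY}\gamma(p,k)\,\frac{dp}{p}\ge\frac{Az^2}{Y}\int_J I_{\rm in}\,k\,dk .
\label{in}
\end{equation}
We now apply Minkowski's inequality in $L^3(J,k\,dk)$ to (\ref{holder}), and obtain
\begin{equation}
\int_{\tau\le u}k^5(\Delta-T_1)_+^3\,\frac{dk}{k}\le\frac{8B^3\,u}{g_Yz^2AH_0^2},\qquad
B=g_Y+(g_Y+zg_1)\,Y^{1/3}.
\label{level}
\end{equation}

Finally, we multiply by $e^{-u}$ and integrate over $u>0$. On the left this produces the factor $\int_\tau^\infty e^{-u}du=e^{-\tau}$, and on the right $\int_0^\infty ue^{-u}du=1$. We have proved our main result: {\em every dispersion law that satisfies (\ref{size}) obeys}
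\begin{equation}
\left\langle e^{-\tau}\left(\frac{\Delta-T_1}{T_0}\right)_+^3\right\rangle\le1 ,
\label{main}
\end{equation}
{\em where}
\begin{equation}
T_0(k)=\frac{2B}{\left(g_Y\,z^2\ln Y\;A\,H_0^2\,k^5\right)^{1/3}} .
\label{T0}
\end{equation}
Both $T_0$ and $T_1$ decrease with $k$, so Markov's inequality gives (\ref{intro}) with the two times evaluated at $k_1$. If the redshifted source spectrum has probability density at most $f/(k\ln Y)$, the bound is multiplied by $f$. For example, $f=1.39$ for a $k^{-2}$ spectrum and $z=1$. A wider spectrum can be divided into bands.

The table gives the values for $z=1$. Its last column is $(T_1+10\,T_0)/\chi$, where $\chi=3.5\times10^{17}$~s is the comoving distance. At most one neutrino in a thousand can exceed this value of $v-1$, averaged along its path, without radiating.
\begin{center}
\begin{tabular}{cccc}
\hline
$k_1$ & $T_1$ (s) & $T_0$ (s) & average of $v-1$\\
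\hline
10 TeV & $4.3\times10^4$ & $200$ & $1.3\times10^{-13}$\\
100 TeV & $470$ & $4.2$ & $1.5\times10^{-15}$\\
1 PeV & $5.1$ & $0.091$ & $1.7\times10^{-17}$\\
100 PeV & $5.9\times10^{-4}$ & $4.2\times10^{-5}$ & $2.9\times10^{-21}$\\
\hline
\end{tabular}
\end{center}
At 100~TeV the probability (\ref{intro}) is below $10^{-6}$ for an advance of 15 minutes. It is at most $1.2\times10^{-13}$ for an advance of one day, the order of magnitude proposed in \cite{grb,hm} for neutrinos from gamma-ray bursts. Direct timing of the blazar TXS~0506+056 constrains $v-1$ only at the level of $10^{-12}$--$10^{-11}$ \cite{txs}.

At 100~PeV our limit is 1~ms over 3.4~Gpc. The limits quoted in \cite{busta}, with a safety margin on the threshold, are 0.54, 11 and 160~ms per Gpc for constant, linear and quadratic $v-1$. At a given energy, therefore, little is lost by leaving the law arbitrary. One does lose the possibility of extrapolating to other energies.

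\paragraph{The generality of the bound}

The dependence of (\ref{intro}) on $T$ and $T_0$ cannot be improved. Let $\eps$ vanish below $p_*=k_1Y$, rise linearly to $h_0$ at $p_*(1+\eta)$, and stay constant above, with
\[
h_0=\frac{k_1YH_0T}{g_Y},\qquad\eta=\left(\frac{T_0(k_1)}{T}\right)^3 .
\]
We take $(2/z)^{1/3}T_0\le T\le g_Y/(YH_0)$, so that $2\eta\le z$ and $h_0\le k_1$. A neutrino with $1+\eta\le k/k_1\le1+2\eta$ crosses the whole ramp, and (\ref{jp}) gives $\Delta\ge T$. It can radiate only while $p>p_*$, which lasts at most $2\eta/H_0$. By (\ref{upper}) its optical depth is at most of order $\eta\,G_F^2k_1^2h_0^3/H_0$, which is a number depending only on $z$. The probability in (\ref{intro}) is then at least $C(z)\,(T_0/T)^3$, with $C(z)>0$. For $T\ge2T_1$ this matches the upper bound up to a factor depending on $z$.

Condition (\ref{size}) admits laws for which $s$ exceeds $M_Z^2$. For $\nu_\mu$ and $\nu_\tau$ the $Z$ propagator is easily included. It multiplies $R$ by a positive function of $s$, which is at least 1 for $s\le M_Z^2$. Thus (\ref{lower}) still holds when $U\le M_Z^2$. When $U>M_Z^2$ we keep only $s\le M_Z^2$ in the first term of (\ref{exact}). We then use $U-s\ge U(1-s/M_Z^2)$ and $U\Sigma^2/\omega^2\ge hp$, and find
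\begin{equation}
\gamma\ge A_Z\,\frac{x}{p},\qquad A_Z=\frac{G_F^2\,(M_Z^2-M^2)^3}{2304\pi^3M_Z^2}=1.3\times10^{-7}.
\label{Z}
\end{equation}
Splitting $x$ in (\ref{linear}) according to these two cases gives $(\Delta-T_1)_+\le\Delta_F+\Delta_Z$. The previous proof shows that $\langle e^{-\tau}(\Delta_F/T_0)^3\rangle\le1$. For the other part we use $\rho\le3/2$ and insert (\ref{Z}) in (\ref{out}) and (\ref{in}), with the result
\begin{equation}
\langle e^{-\tau}\Delta_Z\rangle\le\frac{2\,(3g_Y+zg_1)\,Y^2}{g_Y\,z\ln Y\;A_Z\,k_1}.
\end{equation}
This is about $2\times10^{-21}$~s at 100~TeV, so the propagator opens no loophole.

\paragraph{The case of late neutrinos}

A nonincreasing $\eps$ never allows (\ref{pair}), so a limit on delays needs further input. The process $e^-\to e^-\nu\bar\nu$, mentioned in \cite{vv}, has been used for this purpose in \cite{busta} for power laws. To treat arbitrary shapes we add two hypotheses:
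{\em a)} for neutrinos and antineutrinos, $|\eps|\le E_0$ at momenta $p\le p_0$;
{\em b)} this process is kinematically forbidden for electrons of some momentum $P>k_1Y^2$.
The first is the low energy input of \cite{vv}, with $E_0\simeq5$~eV and $p_0\simeq40$~MeV. The second is motivated by the electrons of 2.3~PeV inferred in the Crab Nebula \cite{crab}.

Consider the collinear state of an electron of momentum $P-p$, a neutrino of momentum $p$ and an antineutrino at rest. Its energy cannot be less than $\sqrt{P^2+m^2}$. Otherwise we could give opposite transverse momenta to the electron and the antineutrino until energy is conserved, against {\em b)}. Hence
\begin{equation}
\eps(p)\ge-b\quad\mbox{for }p\le k_1Y^2,\qquad b=E_0+\frac{m^2}{2(P-k_1Y^2)},
\end{equation}
and (\ref{parts}) gives $-kH_0\Delta\le\eps(k)+b$. If $k$ is stable, (\ref{stable}) at $p'=0$ then shows that
\begin{equation}
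-\Delta(k)\le T_2\equiv\frac{E_0+b+6m^2/k}{kH_0}\simeq\frac{2E_0}{kH_0}.
\end{equation}

The stability of $k$ can be replaced by survival. Suppose that $2E_0\le p_0\le k_1/2$ and that $\eps\le p_0/2$ in the band. Then (\ref{lower}) applies to the final momenta $p_0/2\le p'\le p_0$, for which $x(k,p')\ge kH_0(-\Delta-T_2)_+$. It follows that
\[
\Gamma(k)\ge\tfrac14\,A\,p_0\,k^4H_0^3\,(-\Delta-T_2)_+^3 .
\]
We insert this in (\ref{W}) and integrate over $u$ as before, obtaining
\begin{equation}
\left\langle e^{-\tau}\left(\frac{-\Delta-T_2}{T_3}\right)_+^3\right\rangle\le1,\qquad
T_3=\frac{2}{\left(g_Y\ln Y\;A\,H_0^2\,p_0\,k^4\right)^{1/3}} .
\label{late}
\end{equation}
For $k_1=250$~TeV we find $T_2\simeq5$~hours and $T_3\simeq90$~s. The linear law fitted in \cite{hm}, with a scale of $6.5\times10^{17}$~GeV, corresponds to delays of more than two days in this band. Under these hypotheses, no change in the shape of the law gives such delays to more than a fraction $10^{-9}$ of the neutrinos without pair emission.

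\paragraph{Conclusion}

Peculiar dispersion laws can evade the argument of Cohen and Glashow on a terrestrial baseline, but not on a cosmological one. Whatever the shape of the law, a neutrino that stays below the threshold of (\ref{pair}) obeys the optimal limit (\ref{Tkin}). When the finite rate is taken into account, eq.~(\ref{main}) shows that larger advances are reached without emission only with a probability that falls as $T^{-3}$, and this power is the best possible.

The result assumes a homogeneous universe, an isotropic law, ordinary conservation of energy and momentum, and standard electrons and weak couplings. Like the survival limits from which we started, it does not constrain the timing of neutrinos that have already radiated. The limit (\ref{late}) on delays is less general, since it needs low energy information and treats the decay of electrons only through its threshold.

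\end{document}
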